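\documentclass[11pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem*{theorem}{Theorem}

\title{A proof of fractal and Wada basins of escape\\ in the H\'enon-Heiles Hamiltonian system}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Numerical studies indicate that the three basins of escape of the H\'enon-Heiles system have one common fractal boundary. We study this question analytically, on the whole energy surface. For every energy $h$ above the escape energy $1/6$, we prove that the boundary of each basin is the closure of the stable manifold of its Lyapunov orbit, and that it has Hausdorff dimension greater than two near each of its points. The three boundaries coincide (the Wada property) if and only if some orbit enters through one channel and leaves through another. We prove that such an orbit exists for every $h\ge 0.22$. The conclusions carry over to the usual two- and three-dimensional sets of initial conditions. The proofs use no numerical integration.
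\end{abstract}

\section{Introduction}

When the energy surface of a Hamiltonian system has several exits, the initial conditions that lead to a given exit form its basin of escape. The boundaries of the basins determine how well the exit can be predicted, and they are often fractal (see the review \cite{AVS09}). Three or more basins have the \emph{Wada property} if they all have the same boundary \cite{KY91,PCOG96}. An arbitrarily small uncertainty at a boundary point then leaves every exit possible.

The standard example is the H\'enon-Heiles system \cite{HH64}, which has three exits for $h>1/6$. Aguirre, Vallejo and Sanju\'an \cite{AVS01} gave numerical evidence of the Wada property. Zotos \cite{Z17} classified grids of initial conditions in several planes and in a three-dimensional subspace, at nine energies from $0.17$ to $0.30$. He found fractal boundaries throughout, and an uncertainty dimension that remains positive as the energy grows. Later work has produced sharper numerical tests of the Wada property, applied at $h=0.25$ \cite{WDS20,WDS21}, and detailed studies of the stability islands \cite{NZSS20,BW20}.

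The usual argument for the Wada property goes back to \cite{KY91,NY96}: if the unstable manifold of a periodic orbit meets every basin, its stable manifold lies in every boundary. For the H\'enon-Heiles system this hypothesis has been checked numerically. One must also know that the boundaries have no further parts, and a finite grid cannot show this.

The closest rigorous work is that of Churchill, Pecelli and Rod \cite{CPR75,RPC77,CPR79,CR80}. They studied the existence, isolation and hyperbolicity of the periodic orbits in the channels, and obtained heteroclinic orbits and symbolic dynamics from orbits that cross between channels. For energies sufficiently close to $1/6$, chaotic orbits follow from the theory of saddle-center loops \cite{GR94,Y00}. In the same regime, de Paulo, Kim, Salom\~ao and Schneider \cite{PKSS} obtained infinitely many homoclinic or heteroclinic orbits to each Lyapunov orbit. To our knowledge, the basin boundaries have not been identified, nor the Wada property proved, at any energy.

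Here we identify the boundaries and prove that they are fractal for \emph{every} $h>1/6$, and we prove the Wada property for \emph{every} $h\ge0.22$. For the remaining energies we reduce the Wada property to the existence of a single orbit. Nothing is assumed about stability islands or other trapped motion.

Section \ref{mod} defines the basins and collects some identities. Section \ref{meth} develops the analytical tools. The main theorem is stated and proved in Section \ref{res}, and Section \ref{disc} discusses its scope.

\section{Properties of the H\'enon-Heiles system}\label{mod}

The potential and the equations of motion are
\begin{equation}\label{eom}
V=\tfrac12(x^2+y^2)+x^2y-\tfrac13y^3,\qquad
\ddot x=-(1+2y)x,\qquad \ddot y=y^2-y-x^2 .
\end{equation}
We fix $h>1/6$ and put $\Delta=h-1/6$. Closures and boundaries are taken in the three-dimensional energy surface $\frac12(\dot x^2+\dot y^2)+V=h$.

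The saddle points are $e_1=(0,1)$, $e_2=(-\sqrt3/2,-1/2)$ and $e_3=(\sqrt3/2,-1/2)$. The \emph{axis} $\ell_i=\mathbb Re_i$ consists of a \emph{valley}, the half-line through $e_i$, and the opposite half-line, a \emph{ridge}. The ridges divide the plane into open sectors $S_i\ni e_i$. The reflections $\sigma_i$ in the axes are symmetries, and they generate all permutations of the sectors. We write $\rho$ for the reversal of the velocity. Each axis carries one \emph{axial} orbit, which arrives from infinity along the valley, turns on the ridge and goes back. Any other orbit can meet that axis only transversally.

With $r^2=x^2+y^2$, we have
\[
\tfrac12\tfrac{d^2}{dt^2}r^2=\tfrac52(\dot x^2+\dot y^2)+\tfrac12r^2-3h ,
\]
and $V\ge r^2/2$ on the ridges. Hence the connected open sets
\[
O_i=\{(x,y)\in S_i,\ r^2>6h,\ \dot r>0\}
\]
are forward invariant, and an orbit is unbounded in the future exactly when it enters one of them. The \emph{basin of escape} $B_i$ is the union of the orbits that enter $O_i$. The basins are open, connected and disjoint. Orbits in $B_2\cup B_3$ eventually have $y<0$, because $V\ge r^2/2$ on the part of $S_2\cup S_3$ with $y\ge0$. The orbits that arrive through channel $i$ form the set $A_i=\rho B_i$. An orbit in $A_i\cap B_j$ with $i\ne j$ is a \emph{transit orbit}.

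Put $v=\dot y$, $U(y)=y^2/2-y^3/3$ and, for $y\ge-1/2$, $\omega=\sqrt{1+2y}$. The transverse energy $E=\frac12\dot x^2+\frac12(1+2y)x^2$ satisfies
\begin{equation}\label{E}
E=h-U(y)-\tfrac12v^2=\Delta+\tfrac16(1-y)^2(1+2y)-\tfrac12v^2,\qquad \dot E=x^2v .
\end{equation}
If $\phi$ is the polar angle measured from a ridge, the angular momentum satisfies
\begin{equation}\label{J}
J=xv-y\dot x=r^2\dot\phi,\qquad \dot J=x(3y^2-x^2)=r^3\sin3\phi .
\end{equation}
We shall often use the following fact.
\begin{itemize}
\item[(M)] Along any orbit, a point with $v=0$ and $0\le y\le1$ is a strict local maximum of $y$.
\end{itemize}
Indeed, $\ddot y<0$ there unless $x=0$ and $y\in\{0,1\}$. In that case the first nonzero derivative is $y^{(4)}=-2\dot x^2<0$.

\section{Description of the analytical methods}\label{meth}

\subsection{Monotonicity in a channel}

The Lyapunov orbits and their hyperbolicity are classical \cite{CPR75,RPC77}. We need uniqueness in a whole half-plane, so we give an independent proof. It uses the convergence argument for planar monotone systems \cite{MS81}.

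Let $\Sigma=\{y=1/2,\ v>0\}$, the interior of an ellipse in the coordinates $(x,\dot x)$. Let $D_1\subset\Sigma$ be the set of points whose forward orbits stay in $y\ge1/2$.

\begin{proposition}\label{neck}
Let $h>1/6$.
\begin{itemize}
\item[(a)] Exactly one orbit $L_1$ is bounded and lies in $y\ge0$ for all time. It is periodic and hyperbolic, with positive multipliers. On it $y>1$, and $v$ takes both signs.
\item[(b)] One branch of $W^u(L_1)$, the \emph{outer} one, lies in $B_1\cap\{y>1\}$. On the \emph{inner} branch, every orbit reaches $y=1$ and from then on has $v<0$ until $y<0$. The branches of $W^s(L_1)=\rho W^u(L_1)$ are named accordingly.
\item[(c)] $D_1$ is a closed disc whose interior lies in $B_1$. Its boundary $\Gamma_1$ is an analytic curve, consisting of one point from each orbit of the inner stable branch.
\end{itemize}
\end{proposition}

\begin{proof}
\emph{Existence.} The set $D_1$ contains a point of the axial orbit. By (M), it is compact and $D_1\cap B_1$ is open in $\Sigma$. Since $\Sigma$ is connected and not compact, $D_1\not\subset B_1$. So some forward orbit in $y\ge1/2$ is bounded. Its limit set shows that the union $K$ of the complete bounded orbits in $y\ge0$ is not empty.

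The set $K$ lies in $r^2\le6h$ and is compact. By (M), the minimum of $y$ on $K$ exceeds $1$. At a minimum of $E$ on $K$ we have $v=0$, since otherwise $E$ would be strictly monotone along the orbit. By (\ref{E}), $K$ therefore lies in
\[
\mathcal R=\{y>1,\ E>\Delta\}=\{y>1,\ 3v^2<(y-1)^2\omega^2\}.
\]

\emph{Monotonicity.} In $\mathcal R$ define a phase $\psi$ by $\omega x=\sqrt{2E}\sin\psi$ and $\dot x=\sqrt{2E}\cos\psi$. Then
\[
\dot\psi=\Omega=\omega(1+\epsilon),\qquad \epsilon=\frac{v\sin2\psi}{2\omega^3},\qquad|\epsilon|<\frac1{4\sqrt3}.
\]
With $\psi$ as time, $X=(y,v)$ obeys the $\pi$-periodic system
\begin{equation}\label{red}
y'=v/\Omega,\qquad v'=F/\Omega,\qquad F=y^2-y-x^2,\quad x^2=2E\omega^{-2}\sin^2\psi ,
\end{equation}
where $E=h-U-v^2/2$. Put $k=\omega^2\Omega_y/\Omega=(1-2\epsilon)/(1+\epsilon)$, so that $0<k<2$. We find $\partial_v(v/\Omega)=\omega/\Omega^2>0$ and
\[
\omega^2\Omega\,\partial_y(F/\Omega)=4y^2-1-(2\sin^2\psi+k)(y^2-y)+(2+k)x^2\ge4y-1>0 .
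\]
Any two points of the planar region $\mathcal R$ are joined within it by one horizontal and one vertical segment. The difference of two solutions of (\ref{red}) in $\mathcal R$ therefore solves a linear system with positive off-diagonal coefficients. Once a nonzero difference lies in the closed first or third quadrant, it lies in the interior of that quadrant at all later times. In particular, it meets the coordinate axes at most once. The same holds for the variational equation.

\emph{Uniqueness.} For an orbit in $K$, apply this to $X(\psi+\pi)-X(\psi)$. Both components of $X(n\pi)$ are then eventually monotone as $n\to\pm\infty$. So $X(n\pi)$ converges in both directions to initial values of $\pi$-periodic solutions in $\mathcal R$.

The difference of two distinct $\pi$-periodic solutions never meets the coordinate axes. Comparing such a solution with its reverse $(y(-\psi),-v(-\psi))$ gives $v(0)=0$. Comparing two of them now shows that they coincide. Call the unique periodic solution $X_L=(y_L,v_L)$, and its orbit $L_1$.

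The period map of (\ref{red}) is a Poincar\'e map between sections $x=0$, so it preserves $dy\wedge dv$. Its derivative at $X_L(0)$ has positive entries, hence eigenvalues $\lambda>1>1/\lambda>0$. The unstable direction lies in the open first and third quadrants, and the stable direction in the other two. For any other orbit in $K$, the difference $X-X_L$ would tend to zero along the unstable direction in the past and along the stable direction in the future. This contradicts the invariance of the quadrants, so $K=L_1$. Finally, $y$ is not constant on $L_1$, because $\ddot y>0$ at $x=0$. This proves (a).

\emph{The branches.} On one unstable branch, $y>y_L$ and $v>v_L$ as long as the orbit is in $\mathcal R$. When $v\le0$, these inequalities make $E$ larger than on $L_1$ at the same phase. When $v>0$, $E$ does not decrease. So the orbit stays in $\mathcal R$. By (a) it is unbounded, and it lies in $B_1$.

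On the other branch $y<y_L$ in $\mathcal R$, so by (a) the orbit must leave $\mathcal R$. By (\ref{E}) and (M) it does so with $E=\Delta$ and $v<0$. Afterwards $E$ decreases, and $v^2/2\ge\Delta-E>0$ while $y\ge-1/2$. This proves (b).

By (b), the last crossings of $y=1/2$ by the inner stable branch form an analytic Jordan curve $\Gamma_1\subset D_1$. By (a) and (b), $D_1\setminus\Gamma_1=D_1\cap B_1$. This nonempty set is open and closed in $\Sigma\setminus\Gamma_1$. As $D_1$ is compact, it is the inside of $\Gamma_1$.
\end{proof}

Rotation gives $L_j$, $D_j$ and $\Gamma_j$ for the other channels.

\subsection{Counting crossings of the axes}

For initial positions off $\ell_2\cup\ell_3$, consider the numbers of future crossings of $\ell_2$ and of $\ell_3$. By transversality they are lower semicontinuous. On $B_1$ they are finite and locally constant, since no crossing occurs in $O_1$.

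\begin{lemma}\label{path}
If a path $c\colon[0,1]\to\{H=h\}$ in the energy surface has $c(s)\in B_1$ for $s<1$, then $c(1)\in B_1\cup W^s(L_1)$.
\end{lemma}

\begin{proof}
Suppose $c(1)\notin B_1$. The basins are open and disjoint, so $c(1)$ is in none of them and its forward orbit is bounded. After applying the flow for a short time, we may assume that $c(s)$ is off the axes for $s$ near $1$. The crossing numbers are constant for these $s<1$, so they are finite at $s=1$.

The limit set of $c(1)$ thus lies over the closure of one component of $\mathbb R^2\setminus(\ell_2\cup\ell_3)$. It contains no axial orbit, so by transversality it lies over the open component. Each component other than $S_1$ lies in the sector $|\phi|<\pi/3$ around some ridge. There (\ref{J}) gives
\[
\tfrac{d}{dt}(\phi J)=J^2/r^2+r^3\phi\sin3\phi ,
\]
so $\phi J$ increases strictly along non-axial orbits. This is impossible on a compact invariant set. The limit set therefore lies over $S_1$, and it is $L_1$ by Proposition \ref{neck}.
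\end{proof}

\subsection{Orbits through the origin}

Let $\gamma_p$ be the orbit that passes through the origin at $t=0$ with $\dot x=p$ and $v=-\sqrt{2h-p^2}$. Define $p_0>0$ by
\[
p_0^2=\min\{h/2,\ 9\Delta/8\}.
\]
The two entries are equal at $h=3/10$. The first is the smaller one above this energy.

\begin{lemma}\label{in}
For $0\le p\le p_0$, the orbit $\gamma_p$ lies in $A_1$.
\end{lemma}

\begin{proof}
The case $p=0$ is the axial orbit. For $p>0$, by symmetry, we must show that the orbit leaving the origin with $\dot x=p$ and $v>0$ lies in $B_1$. By Proposition \ref{neck}(a), it is enough to show that $v$ never vanishes. Suppose that it does, and consider the orbit up to the first zero of $v$.

Initially $x/y\le1/\sqrt3$. While $\dot x>0$, (\ref{J}) gives $J>0$, so $x/y$ decreases. The quantity $x^2+\dot x^2/\omega^2$ has derivative $-2v\dot x^2/\omega^4\le0$, so $|x|$ never exceeds its first maximum. Hence $3x^2\le y^2$ throughout, and
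\begin{equation}\label{crude}
\ddot y\ge\tfrac23y^2-y,\qquad v^2\ge\tfrac32h-y^2+\tfrac49y^3\ge\tfrac32h-\tfrac34 .
\end{equation}
At the zero of $v$ we have $\ddot y\le0$. It follows that $y\le3/2$ and $h\le1/2$.

Consider the following correction of the adiabatic invariant $E/\omega$:
\[
I=\frac E\omega+\frac{vx\dot x}{2\omega^3}+\frac{3v^2x^2}{4\omega^5}+\frac{x^2\,(x^2+2U'(y))}{8\omega^3}.
\]
Differentiation along (\ref{eom}) gives
\[
\dot I=\frac{x^2v}{4\omega^5}\Big(1-9y+5y^2-\frac{15v^2}{\omega^2}-\frac{15}2x^2\Big).
\]
For $1/8\le y\le3/2$ we have $1-9y+5y^2<0$. For $0\le y\le1/8$, (\ref{crude}) gives $v^2>1/5$, so $15v^2/\omega^2>1$. Hence $I$ does not exceed its initial value $p^2/2$.

We now bound $I$ from below at the zero of $v$, where $E=\Delta+\omega^2(y-1)^2/6$. If $y\le1$, then $\sqrt3\,I\ge\Delta$. If $y=1+\eta>1$, we use $x^2(x^2+2U')\ge-y^2\eta^2\ge-\omega^4\eta^2/4$ and $\Delta\le1/3$ to get
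\[
\sqrt3\,I\ge\sqrt3\Big(\frac\Delta\omega+\frac{\omega\eta^2}8\Big)\ge\Delta\Big(1-\frac\eta3\Big)+\frac{3\eta^2}8\ge\Delta-\frac{2\Delta^2}{27}\ge\frac{79}{81}\Delta .
\]
In both cases $p^2\ge158\Delta/(81\sqrt3)>9\Delta/8$, a contradiction.
\end{proof}

We next follow $\gamma_p$ forward in time, as it is deflected by the ridge. From now on
\[
z=-y,\qquad \nu=\sqrt{3/2},\qquad T=5/(2\nu)=2.041\ldots
\]
The equations of motion read $\ddot x=-(1-2z)x$ and $\ddot z=-z-z^2+x^2$.

\begin{lemma}\label{bounce}
Let $h\le3/10$ and $0<p\le p_0$. On $(0,T]$ the orbit $\gamma_p$ has $r<5/3$, $z>0$ and $\dot x>0$, and $x(T)>1.7p$. If also $h\ge0.22$, then
\[
z\ge\tfrac12\sin\nu t\ \text{ on }[0,T],\qquad x(T)>1.77p,\qquad \dot x(T)>0.65p .
\]
\end{lemma}

\begin{proof}
Since $V\ge U(r)$, the speed is less than $0.78$ for $r\le3/2$ and less than $1$ for $r\le5/3$. Reaching $r=5/3$ thus takes longer than $1.5/0.78+1/6>T$. For $z>1/2$, the condition $V\le h$ reads
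\[
z^2-x^2\le z^2-\tfrac13(z+1)^2+\frac{\Delta}{z-1/2}.
\]
The right side is convex. As $\Delta\le2/15$, it is less than $9/16$ at $z=3/4$ and at $z=5/3$. Therefore $\ddot z\ge-z-\min(z,3/4)^2$ for $0\le z\le5/3$.

Let $z_*=c\sin\nu t$, with $c=1/2$ if $h\ge0.22$ and $c=0.47$ otherwise. In both cases
\[
\dot z(0)^2\ge\tfrac13+\tfrac78\Delta>c^2\nu^2,\qquad \ddot z_*\le-z_*-z_*^2\ \text{ on }[0,T].
\]
So $\delta=z-z_*$ starts from zero with positive slope, and $\ddot\delta\ge-\frac94\delta$ as long as $\delta\ge0$. Since $T<2\pi/3$, Sturm comparison gives $z>z_*$ on $(0,T]$.

Let $\ddot\xi=-(1-2z_*)\xi$, with $\xi(0)=0$ and $\dot\xi(0)=1$. On $(0,T]$ the function $\xi$ is concave and $0<\xi\le t$. With $\Theta=5/2$ we obtain
\begin{align*}
\dot\xi(T)&\ge1-\int_0^Tt(1-2z_*)\,dt=1-\frac{\Theta^2}3+\frac{4c}3(\sin\Theta-\Theta\cos\Theta),\\
\xi(T)&\ge T-\int_0^T(T-t)t(1-2z_*)\,dt
=\frac1\nu\Big(\Theta-\frac{\Theta^3}9+\frac{4c}3(2-2\cos\Theta-\Theta\sin\Theta)\Big).
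\end{align*}
Since $\sin\Theta=0.598472\ldots$ and $\cos\Theta=-0.801143\ldots$, this gives
\[
\dot\xi(T)>3.468c-1.084>0,\qquad \xi(T)>0.6237+2.2928c .
\]
A second Sturm comparison gives $\dot x\xi-x\dot\xi\ge0$. Hence $x\ge p\xi$ and $\dot x\ge p\dot\xi>0$ on $[0,T]$, and the stated bounds follow.
\end{proof}

\section{Escape dynamics}\label{res}

\begin{theorem}
Let $h>1/6$.
\begin{itemize}
\item[(i)] $\partial B_i=\overline{W^s(L_i)}$ for $i=1,2,3$.
\item[(ii)] $\partial B_1=\partial B_2=\partial B_3$ if and only if there is a transit orbit.
\item[(iii)] If $h\ge0.22$, there is a transit orbit, so the basins have the Wada property.
\item[(iv)] Each $L_i$ has a transverse homoclinic orbit. There is $d(h)>0$ such that every open set meeting $\partial B_i$ meets it in a set of Hausdorff dimension at least $2+d(h)$.
\end{itemize}
\end{theorem}

\subsection{The basin boundaries}\label{bd}

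We prove (i) and (ii). By the inclination lemma \cite{PT93}, if an open invariant set meets $W^u(L_1)$, its closure contains $W^s(L_1)$. The outer unstable branch lies in $B_1$, so $\overline{W^s(L_1)}\subset\partial B_1$.

Conversely, any ball around a point of $\partial B_1$ contains a path from a point of $B_1$ to its center. By Lemma \ref{path}, the first point of this path outside $B_1$ lies in $W^s(L_1)$. This proves (i).

Suppose there is a transit orbit. By symmetry, $B_2$ meets $A_1$. It also contains an axial orbit, which lies in $A_2$. Being connected, $B_2$ meets $\partial A_1=\overline{W^u(L_1)}$, and being open, it meets $W^u(L_1)$. The inclination lemma and (i) give $\partial B_1\subset\partial B_2$. By symmetry all three boundaries coincide.

Conversely, suppose $\partial B_1=\partial B_2$. Then $B_2$ accumulates on the outer stable branch of $L_1$, which lies in the open set $A_1$. So $A_1\cap B_2\ne\emptyset$, and (ii) follows.

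\subsection{The Wada property}\label{wada}

An orbit that crosses $\ell_2$ at a right angle is invariant under $\rho\sigma_2$, which maps $A_1$ to $B_3$. By Lemma \ref{in}, part (iii) follows if some $\gamma_p$ with $0<p\le p_0$ has such a crossing. For $h\ge3/10$ we have $p_0^2=h/2$, and $\gamma_{p_0}$ is perpendicular to $\ell_2$ at the origin.

For $h\le3/10$ we match two families of orbits in the wedge
\[
Q=\{0<x<\sqrt3z\},
\]
which lies between the ridge of $\ell_1$ and the valley of $\ell_3$. The first family is $\gamma_p$, $0<p\le p_0$. The second consists of the orbits $\beta_a$ that start at a right angle to the ridge, with
\begin{equation}\label{beta}
x=0,\quad z=a>0,\quad \dot x=w>0,\quad\dot z=0,\qquad w^2+a^2+\tfrac23a^3=2h .
\end{equation}
By (\ref{J}), both families have $J>0$ in $Q$, so they can leave $Q$ only through the valley.

Let $u=(\sqrt3x+z)/2$ and $b=(\sqrt3z-x)/2$ be the coordinates along and across $\ell_3$. Both are positive in $Q$, and
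\begin{equation}\label{b}
\ddot b=-(1+2u)b .
\end{equation}
By Sturm comparison, $\gamma_p$ leaves $Q$ before time $\pi$, and $\beta_a$ before time $\pi/2$. Neither can reach infinity first. Indeed, going from $r=0$ to $r=1$ takes more than unit time, and going from $r=1$ to infinity takes at least $\sqrt6$, because the squared speed there is at most $2r^3/3$.

Now let $0.22\le h\le0.3$, and put $\zeta=\frac14\sqrt{h/0.22}$. Then
\begin{equation}\label{zeta}
\tfrac14\le\zeta<0.292,\qquad 2h=7.04\,\zeta^2,\qquad p_0^2\ge0.96\,\zeta^2,\qquad 1.77p_0>\sqrt3\,\zeta .
\end{equation}

\begin{lemma}\label{far}
The orbit $\gamma_{p_0}$ leaves $Q$ at a point with $z>\zeta$.
\end{lemma}

\begin{proof}
Let $t_c<\pi$ be the exit time. If $t_c\le T$, then (\ref{b}) with $u<5/3$ gives $t_c>1$. By Lemma \ref{bounce}, $z(t_c)\ge\frac12\sin\frac52>\zeta$.

If $t_c>T$, then $x(T)>1.77p_0>\sqrt3\zeta$. As long as the orbit stays in $Q$ with $x\ge\sqrt3\zeta$, we have $z\ge1/4$, and hence $\ddot x\ge-x/2$. With $s=(t-T)/\sqrt2<0.78$, this gives
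\[
x\ge p_0\,(1.77\cos s+0.65\sqrt2\sin s)\ge1.77p_0 ,
\]
because $\tan(s/2)<1/2<0.65\sqrt2/1.77$. So $x>\sqrt3\zeta$ up to the exit, where $x=\sqrt3z$.
\end{proof}

\begin{lemma}\label{near}
Every orbit $\beta_a$ leaves $Q$ at a point with $z\le\zeta$.
\end{lemma}

\begin{proof}
Otherwise $x$ first reaches $\sqrt3\zeta$ inside $Q$, at a point with $z>\zeta$. Up to that time $x^2\le\min(3z^2,3\zeta^2)\le z+z^2$, so $z$ is concave and decreasing. Write $a=(1+s)\zeta$ with $s>0$, and put $\kappa=\max(2a-1,0)$. From $\ddot x\le\kappa x$ we get $\dot x\le W$, where $W^2=w^2+3\kappa\zeta^2$.

The time in question is therefore at least $\tau=\sqrt3\zeta/W$. On $[0,\tau]$ we have $x^2\le3\zeta^2t^2/\tau^2$, and concavity gives $z\ge a-s\zeta t/\tau$. The mean of $z$ with weight $\tau-t$ is thus at least $m=(1+2s/3)\zeta$, and the mean of $z^2$ is at least $m^2$. Hence
\[
s\zeta\ge a-z(\tau)=\int_0^\tau(\tau-t)(z+z^2-x^2)\,dt\ge\frac{\tau^2}2\Big(m+m^2-\frac{\zeta^2}2\Big).
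\]
With $\zeta\ge1/4$ this yields
\[
\frac{W^2}{\zeta^2}=\frac3{\tau^2}\ge\frac{27}{16s}+\frac32+\frac s6 .
\]
Since $\zeta<0.3$, we also have $3\kappa\le\max(1.8s-1.2,0)\le s^2$. Substituting in (\ref{beta}), and using $s^2/2\ge s/3-1/18$, we find
\begin{align*}
\frac{2h}{\zeta^2}&\ge(1+s)^2+\frac{(1+s)^3}6+\frac{27}{16s}+\frac32+\frac s6-s^2\\
&\ge\frac83+\frac{8s}3+\frac{s^2}2+\frac{27}{16s}
\ \ge\ \frac{47}{18}+3s+\frac{27}{16s}\ \ge\ \frac{64}9>7.04 .
\end{align*}
This contradicts (\ref{zeta}).
\end{proof}

To finish the proof of (iii), put $w_0=\sqrt{2h}$. At the exit from $Q$, where $u=2z$, record the point $(u,\dot u)$ for $\gamma_p$ and the point $(u,-\dot u)$ for $\beta_a$. The exits are transverse, so we obtain two continuous curves in the half-plane $u>0$.

As $p\to0$, the orbit $\gamma_p$ tends to the axial orbit, and the first curve tends to $(0,-w_0/2)$. The second curve tends to $(0,w_0/2)$ as $w\to0$, and to $(0,-\sqrt3w_0/2)$ as $a\to0$. Close it by the segment between these two points. The resulting loop winds once around the points of the first curve with small $p$. By Lemmas \ref{far} and \ref{near}, it does not wind around the point with $p=p_0$. So the two curves meet.

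At a common point, the energy integral shows that $\rho\sigma_3$ maps the exit state of $\beta_a$ to that of $\gamma_p$. The orbit $\gamma_p$ therefore continues along the mirror image of $\beta_a$, traversed backwards. It crosses $\sigma_3\ell_1=\ell_2$ at a right angle, which proves (iii).

\subsection{Fractality at every energy}

\begin{lemma}\label{inner}
For every $h>1/6$, the inner branch of $W^u(L_1)$ meets some basin $B_j$.
\end{lemma}

\begin{proof}
If a transit orbit exists, $W^u(L_1)$ meets $B_2$ by Section \ref{bd}, and it must do so in the inner branch. So we may assume $h\le3/10$. It suffices to find $p\le p_0$ with $\gamma_p\subset W^s(L_1)$. The reversed orbit then lies in $W^u(L_1)\cap B_1$, and it is on the inner branch because it passes through the origin.

Suppose there is no such $p$. By Lemma \ref{path}, all $\gamma_p$ with $0\le p\le p_0$ lie in $B_1$. Like $\gamma_0$, they cross each of $\ell_2$ and $\ell_3$ exactly once for $t>0$. Thus $\gamma_{p_0}$ passes from $Q$ into $Q'=\{x>\sqrt3|y|\}$, and then into $S_1$, where it stays. In $Q'$ the angular momentum decreases, and it is positive on leaving $Q'$. So $J>0$ in both wedges.

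It follows that $y$ has exactly one positive zero $t_2$, and $t_2>T$ by Lemma \ref{bounce}. By (M), $v>0$ from $t_2$ up to and including the moment when $y=1$. By (\ref{E}),
\begin{equation}\label{small}
E(t_2)<\Delta .
\end{equation}

Let $x_1=x(t_1)$ be the maximum of $x$ on $[0,t_2]$, so that $x_1>1.7p_0$. We claim that $2E(t_2)\ge\frac34x_1^2$. This is clear if $t_1=t_2$. Otherwise $\dot x(t_1)=0$ and $y_1=y(t_1)\ge-1/2$. On $[t_1,t_2]$, the inequality $J>0$ forces $v>0$ whenever $\dot x\le0$, while $\ddot x<0$ for $y>-1/2$. Hence $\dot x<0<v$ on $(t_1,t_2]$, and there
\[
2E=(1+2y_1)x_1^2+2\int_{y_1}^yx^2\,dy\le\omega^2x_1^2 .
\]
Thus $\dot x^2\le\omega^2(x_1^2-x^2)$. Also $E<\Delta$ on this interval, so $v^2\ge\omega^2/3$ by (\ref{E}). We obtain $|dx/dy|\le\sqrt{3(x_1^2-x^2)}$, and therefore $x\ge x_1\cos\big(\sqrt3(y+\frac12)\big)$. Consequently
\[
2E(t_2)\ge2x_1^2\int_0^{1/2}\cos^2(\sqrt3s)\,ds\ge2x_1^2\int_0^{1/2}(1-3s^2)\,ds=\tfrac34x_1^2 .
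\]
This proves the claim. It gives $2E(t_2)>\frac34(1.7)^2\cdot\frac98\Delta>2\Delta$, contrary to (\ref{small}).
\end{proof}

We now prove (iv). We adapt the area and spiraling arguments of Conley and McGehee \cite{C68,McG69}, which were also used in \cite{CR80,PS17}.

Take $j$ as in Lemma \ref{inner}. The circle $C=\rho\Gamma_1$ contains one point of each orbit of the inner branch of $W^u(L_1)$. Let $Z=C\cap(B_j\cup W^s(L_j))$. Along an orbit through $Z$, the coordinate in the direction $e_j$ is negative at some time and eventually exceeds $1/2$. By (M), the orbit meets $D_j$ exactly once. This defines an injective map $\Pi\colon Z\to D_j$. Near each point of $Z$, the flow gives an analytic Poincar\'e map from $C$ to the section containing $D_j$. It agrees with $\Pi$ wherever its value lies in $D_j$.

Suppose that each of these maps sends a neighborhood of its base point into $D_j$. Then $Z$ is open and $\Pi$ is analytic. Let $Z_0$ be a component of $Z$ that meets $B_j$. The points of $Z_0$ that are sent to $\Gamma_j$ are isolated. If $Z_0$ had an end point, we could push $Z_0$ into $B_j$ near these isolated points, by amounts tending to zero. Lemma \ref{path} would then put the end point in $Z$, which is impossible. Hence $Z_0=C$, and $\Pi(C)$ is a Jordan curve in $D_j$.

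The integral $\oint(\dot x\,dx+\dot y\,dy)$ has the same value on $C$ and on $\Pi(C)$. So $\Pi(C)$ encloses the same area as $\Gamma_1$, which is the whole area of $D_j$. This forces $\Pi(C)=\Gamma_j$, although $C$ meets $B_j$.

The supposition is therefore false. By analyticity, the section contains an arc of $W^u(L_1)$ that ends on $\Gamma_j$ and otherwise lies outside $D_j$. Orbits of this arc near its end pass close to $L_j$. They depart along the inner unstable branch, since those that follow the outer branch start in $D_j$.

By Moser's theorem \cite{M56}, an analytic area-preserving map near a hyperbolic fixed point with positive multipliers has, in analytic coordinates, the form
\[
(\xi,\eta)\mapsto\big(\xi\Lambda(\xi\eta),\ \eta/\Lambda(\xi\eta)\big),\qquad\Lambda(0)>1 .
\]
Apply this to the return map of $L_j$, with the inner branches as the positive half-axes. Our arc gives an arc of $W^u(L_1)$ in the quadrant $\xi,\eta>0$ that ends on the positive $\eta$-axis. Its image under $\rho$ gives an arc of $W^s(L_1)$ in the same quadrant that ends on the positive $\xi$-axis.

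In terms of $s=\xi\eta$, these arcs are $\eta=f(s)$ and $\xi=g(s)$. Here $f$ and $g$ are convergent series in a fractional power of $s$, with $f(0),g(0)>0$. The $n$th image of the first arc meets the second at the zeros of
\[
G_n(s)=\log s+n\log\Lambda(s)-\log\big(f(s)g(s)\big).
\]
For large $n$ there is a zero $s_n$, exponentially small in $n$, and $s_nG_n'(s_n)\to1$. The intersection is thus transverse, and it is a homoclinic point of $L_1$.

By the Smale--Birkhoff theorem, $L_1$ belongs to a suspended horseshoe, in whose stable set $W^s(L_1)$ is dense. That stable set is locally bi-Lipschitz equivalent to the product of a disc and a dynamically defined Cantor set, of Hausdorff dimension $d(h)>0$ \cite{PT93}. By (i), the stable set is contained and dense in $\partial B_1$. This proves (iv) and completes the proof of the theorem.\qed

\subsection{Results for the 2D planes and the 3D space}

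The space $(x,y,\dot y)$ with $\dot x>0$, explored in \cite{Z17}, is an open part of the energy surface. The theorem applies to it directly.

Near a surface transverse to the flow, each basin is the product of its trace on the surface with a time interval. On any such surface, the boundary of each trace therefore has Hausdorff dimension at least $1+d(h)$ near each of its points, for every $h>1/6$. The box-counting dimension, which the uncertainty method estimates, is at least as large. For $h\ge0.22$ the three traces have the same boundary.

This covers the phase plane $(y,\dot y)$, defined by $x=0$ and $\dot x>0$. It also covers the configuration plane $(x,y)$, defined by $\dot r=0$ and $\dot\phi>0$, away from the curve $5V-r^2/2=2h$ on which the flow is tangent to it. The orbit $L_1$ crosses both planes transversally at $x=\dot y=0$, so the boundaries in these planes are not empty.

\section{Discussion}\label{disc}

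The fractal boundaries observed in \cite{AVS01,Z17} at selected energies exist at every energy above $1/6$, and they have no smooth pieces. The flow also has positive topological entropy at all these energies. The Wada property holds on the whole half-line $h\ge0.22$. This includes five of the nine energies of \cite{Z17} and the test value $h=0.25$. It also includes part of the nonhyperbolic regime, which is numerically found to end near $h=0.23$ \cite{NZSS20}. Stability islands cause no exception: for $h\ge0.22$, a trapped point that is approached by escaping orbits is approached by orbits of all three basins.

We have not proved the Wada property for $1/6<h<0.22$. In that interval, part (ii) of the theorem shows that it is equivalent to the existence of one finite orbit segment from $\rho O_1$ to $O_2$. Such a segment persists under small changes of $h$, so the set of Wada energies is open, and one validated orbit would settle an interval of energies. A proof valid all the way down to $1/6$ needs a further idea. We have also not determined the dimension of the boundary, or proved that it tends to its maximal value as $h\to1/6$, as the computations of \cite{AVS01,Z17} suggest.

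\end{document}
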